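# Spin gap and superconducting correlations in the dilute isotropic t–J ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The isotropic two-leg t–J ladder is treated analytically near J = 2t at small but nonzero electron density n. For J slightly above 2t we prove that it has a spin gap uniform in its length, for densities up to a fixed multiple of (J−2t)/t. The gap is asymptotically 9(J−2t)²/32t, and the energy of a ring has period hc/2e up to exponentially small terms. In the dilute scaling limit the pair correlations are bounded below by a function decaying as $r^{-1/2}$, while the density correlations decay as $r^{-2}$. We also obtain the limiting equation of state on both sides of J = 2t, which gives a correlation exponent $K_\rho$ rising from 1/2 to 2.

## I. Introduction

The t–J ladder is among the simplest models in which exchange alone produces a spin-gapped state with strong pairing. With equal couplings on all bonds it is not integrable and has no limit of decoupled rungs. Its phase diagram has therefore been drawn from numerical data.

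On a $2\times L$ ladder without double occupancy the Hamiltonian is

$$H=-t\sum_{\langle ij\rangle,\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm H.c.})-J\sum_{\langle ij\rangle}P_{ij},\qquad P_{ij}=\tfrac14n_in_j-{\bf S}_i\cdot{\bf S}_j .$$

The ends are open unless stated otherwise. We put

$$t=1,\quad g=J-2,\quad \kappa=3g/8,\quad n=N/2L,\quad \rho=2n,\quad M=N_\uparrow-N_\downarrow .$$

We write $\mathcal K=H-\mu N$, with ground state energy $E_0$, and $\hat{\mathcal K}=\mathcal K-E_0$. The pressure $p(\mu,h)$ is minus the ground state energy of $\mathcal K-hM$ per rung as $L\to\infty$.

Hayward and Poilblanc [1] combined diagonalization of up to 20 sites with Luttinger liquid relations. They proposed a phase diagram containing a superconducting region and, at very low density, a gas of electron pairs. Later work refined it [2,3]. The closest study is the matrix product calculation of Bollmann *et al.* [4], which finds a spin-gapped pair gas at low filling and estimates its extent from the two-electron problem. The same picture is familiar for the single chain [5].

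Binding of two electrons does not by itself imply a spin gap at positive density. The charge excitations are gapless, and asymptotics of the energy per site cannot see one broken pair. We know of no earlier proof of a spin gap in the doped isotropic ladder. We give one here, together with the size of the gap, anomalous flux quantization and the limiting correlations. The main tool is a criterion that turns a bound on the pressure into a gap.

Section II lists the published results on the δ-function Fermi gas that we use. Section III contains the theorems and proofs. Section IV discusses $K_\rho$ and the phase diagram.

## II. The δ-function gas: Tomonaga–Luttinger and Luther–Emery regimes

The Gaudin–Yang model [6] describes spin-½ fermions with

$$H_{\rm GY}=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(x_i-x_j).$$

For $c=-2\kappa<0$, two particles form a singlet with wave function $\sqrt\kappa\,e^{-\kappa|r|}$ and energy $-2\kappa^2$. We take three standard results from the Bethe ansatz literature and do not rederive them.

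**(F1)** For $c=-2\kappa$, the lowest energy on the line is that of $\min(N_\uparrow,N_\downarrow)$ separate pairs [7]. Thus $H_{\rm GY}+\kappa^2N\ge\kappa^2|M|$.

**(F2)** The ground state energy density is $\rho^3\epsilon(\gamma)$ with $\gamma=c/\rho$, where $\epsilon$ is given by Gaudin's integral equations [6,7]. It is strictly convex in $\rho$, and

$$\epsilon\to\frac{\pi^2}3\ \ (\gamma\to\infty),\qquad \epsilon\simeq\frac{\pi^2}{12}+\frac\gamma2\ \ (\gamma\to0),\qquad \epsilon+\frac{\gamma^2}4\to\frac{\pi^2}{48}\ \ (\gamma\to-\infty).$$

**(F3)** For $N_\uparrow=N_\downarrow=k$ between hard walls a distance $m$ apart, the lowest level of $H_{\rm GY}+\kappa^2N$ tends to $E_k=(\pi^2/2m^2)\sum_{j\le k}j^2$ as $\kappa\to\infty$ [8].

By (F2), $p_{\rm GY}(-\kappa^2+b,0)\le Cb^{3/2}$ for $0<b\ll\kappa^2$. Convexity of the pressure and (F1) then give

$$p_{\rm GY}\big(-\kappa^2+b,(1-\beta)\kappa^2\big)\le C\beta^{-1/2}b^{3/2}\qquad(0<\beta\le1,\ b\ll\beta\kappa^2).\tag1$$

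The energy $E_k$ is that of $k$ impenetrable bosons, which map to free fermions [9]. At unit density their connected density correlation at distance $u\neq0$ is $-(\sin\pi u/\pi u)^2$. Their one-body density matrix $G(u)$ decays as a positive constant times $|u|^{-1/2}$ [10].

## III. Analytical calculations

Constants $C$ may change from line to line. Rungs outside the ladder count as empty, and $0\le J\le4$.

### A. Cutting the ladder

In the basis of electron configurations $z$, each off-diagonal element of $\mathcal K$ is a hop or a spin exchange and has modulus at most 2. We call these *moves*. For real functions with $\sum_\alpha f_\alpha(z)^2=1$, the IMS localization formula [11] gives

$$\sum_\alpha\langle f_\alpha\psi,\mathcal Kf_\alpha\psi\rangle\le\langle\psi,\mathcal K\psi\rangle+\langle\psi,\Gamma\psi\rangle,\qquad \Gamma(z)=\sum_{z'}\sum_\alpha|f_\alpha(z)-f_\alpha(z')|^2.\tag2$$

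Here $z'$ runs over configurations in the support of $\psi$ one move from $z$. We call the vectors $f_\alpha\psi$ *branches*.

Let $d_y$ be the distance from rung $y$ to the nearest occupied rung. At most eight moves change $d_y$, each by one. A *cut of range $r$* at $y$ is the partition $(\sin\theta_y,\cos\theta_y)$ with $\theta_y=\frac\pi2\min(d_y/r,1)$. It has $\Gamma\le20/r^2$. In the first branch (success), rung $y$ is empty. In the second (failure), some electron is closer to $y$ than $r$.

Consider a product of states of definite particle number on adjacent segments. The hopping between segments has zero mean, and the exchange between them is nonpositive. This has two consequences. First, repeating the ground state of a segment $I$ shows that

$$\mathcal K_I-h|M_I|\ge-p(\mu,h)\,|I|.\tag3$$

Second, suppose certain rungs are empty in a state. For any selection of the segments between them,

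$$\langle\hat{\mathcal K}\rangle\ge\sum_I\langle\mathcal K_I-E_0(I)\rangle\ge\sum_I\langle\mathcal K_I\rangle .\tag4$$

The last step uses $E_0(I)\le0$, which holds because the vacuum is a trial state.

### B. Equation of state and compressibility

**Theorem 1.** *Let $\lambda\to0$ with $-3g/4\lambda\to c$. Then*

$$\lambda^{-3}p(-3+\lambda^2\mu',\lambda^2h')\to p_{\rm GY}(\mu',h').$$

*Consequently, for $\rho\to0$ with $\gamma=-3g/4\rho$ bounded, the energy per rung is*

$$e(\rho)=-3\rho+\rho^3[\epsilon(\gamma)+o(1)].$$

We use the supersymmetric form of the model at $J=2$ [12]. Let $\Pi_{ij}$ interchange sites $i$ and $j$ in the position arguments of the wave function. Then $1-\Pi_{ij}$ is $n_i+n_j-2P_{ij}$ minus the hopping operator, and $P_{ij}=n_in_j(1+\Pi_{ij})/2$. Define $T=\sum(1-\Pi_{ij})$ and $V=\sum n_in_j$, summed over the bonds of the infinite ladder. It follows that

$$-\tfrac12|g|T\le H+3N-(T-gV)\le\tfrac12|g|T.\tag5$$

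**Lemma 1.** *For $N\ge8$ electrons on $\ell$ rungs, $T\ge N^3/C\ell^2$. For any state and $s=2,4,8,\dots$, we have $V\le C(sT+N/s)$.*

*Proof.* Take a block $B$ of $s$ rungs, and let $Q_\sigma=\sum_{i\in B}\tilde c_{i\sigma}$. Since $\{Q_\sigma,Q_\sigma^\dagger\}=2s-N_{B,-\sigma}$, we have $\sum_\sigma Q^\dagger_\sigma Q_\sigma\le4s-N_B$. Positivity of the squared total spin gives $\sum_{i<j}P_{ij}\le N_B(N_B+2)/8$. Summing over all pairs of sites in $B$,

$$\sum_{i<j}(1-\Pi_{ij})=2sN_B-\sum_\sigma Q_\sigma^\dagger Q_\sigma-2\sum_{i<j}P_{ij}\ge(N_B-2)(2s-N_B/4).$$

Write $\Pi_{ij}$ as a product of bond transpositions along a path, as in [13]. The Schwarz inequality gives $1-\Pi_{ij}\le4sT_B$, and hence

$$T_B\ge(N_B-2)/Cs^2.\tag6$$

Blocks of $\lceil8\ell/N\rceil$ rungs now give the first claim.

If $N_B=2$, fix one electron. The remaining sites of $B$ are connected by paths of length $O(s)$. Comparing the amplitude of the second electron at a neighbouring site with its mean square over $B$ gives $V_B\le C(sT_B+1/s)$.

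Now use nested dyadic blocks of lengths $2,4,\dots,s$. A block of length 2 with at least three electrons has $V_B\le CT_B$ by (6). Mark every maximal block containing exactly two electrons. Marked blocks are disjoint, and the marking of $B$ commutes with the transpositions inside $B$. Their terms $|B|T_B$ therefore sum to at most $sT$.

A marked block shorter than $s$ has a parent $B'$ with at least three electrons. By (6), its term $1/|B|$ is bounded by $C|B'|T_{B'}$. These terms sum to at most $CsT$, and those of length $s$ sum to at most $N/s$. This bounds the part of $V$ inside the blocks of length 2. A shift by one rung covers the other bonds. ∎

For $|g|\le C\lambda$, take $s$ to be a small multiple of $1/\lambda$. Then

$$H+3N\ge T/2-C\lambda^2N.\tag7$$

By Lemma 1, the ground state on $\ell$ rungs has $N\le C(1+\lambda\ell)$ at the parameters of Theorem 1.

**Lemma 2.** *Fix $N$, and let $\lambda\ell\to m$ in the limit of Theorem 1. Rescale lengths by $\lambda$. Every normalized sequence with $\lambda^{-2}\langle H+3N\rangle$ bounded has a subsequence that converges in $L^2$, together with its amplitudes at contact. The Gaudin–Yang energy of the limit, with hard walls, is at most the lower limit of these energies. The eigenvalues also converge.*

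*Proof.* By (7), $T=O(\lambda^2)$. Extend $\psi$ to configurations with coinciding sites by copying its value from an allowed configuration in which each electron is displaced by at most $N$ rungs. Neighbouring configurations are then represented by allowed ones that differ by a bounded number of bond transpositions. Each transposition step is used a bounded number of times. The free lattice kinetic energy of the extension is thus at most $C_NT$.

Write $\psi=(\lambda/2)^{N/2}\varphi(\lambda x)$. The interpolated functions $\varphi$ are bounded in $H^1$. Along a subsequence they converge strongly in $L^2$, as do their restrictions to the hyperplanes $x_i=x_j$. The limit is antisymmetric, independent of the leg indices, and zero at the walls.

Weak lower semicontinuity away from the hyperplanes gives $\liminf T/\lambda^2\ge\|\nabla\varphi\|^2$. Each site has three neighbours and each rung has two sites, so

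$$V/\lambda\to\tfrac32\Big\langle\sum_{i<j}\delta(x_i-x_j)\Big\rangle .$$

With (5) this is the energy bound. Smooth trial functions restricted to the lattice attain it, and the min–max principle gives the eigenvalues. ∎

*Proof of Theorem 1.* Let $p_\ell$ be the pressure of $\ell$ rungs, so that $p_\ell\le p$ by (3). Cut the ground state of a long ladder at every $(\ell+1)$th rung, averaging over the offset. Take the range $r$ to be a small multiple of $1/\lambda$. The density is $O(\lambda)$, so on average at least half the boxes have both cuts successful.

These boxes have energy at least $-\ell p_\ell$. The remaining segments obey (3). Hence (2) gives

$$0\le p-p_\ell\le40/r^2\ell\le C\lambda^2/\ell .$$

Put $\ell\simeq m/\lambda$. Only finitely many $N$ contribute to $p_\ell$, so Lemma 2 applies. Letting $m\to\infty$ proves the first statement. The product states of Sec. III A show that $e$ is convex, and the second statement follows by Legendre transformation. ∎

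### C. Spin gap

**Theorem 2.** *For every $\eta\in(0,1)$ there are $\nu_0,g_0>0$ such that the following holds whenever*

$$0<g<g_0,\qquad\mu=-3-(1-\nu)\kappa^2,\qquad0\le\nu\le\nu_0 .$$

*For every $L$, all ground states of $\mathcal K$ are singlets. States of half-integer spin lie at least $(1-\eta)\kappa^2$ above them, and states of integer spin $S\ge1$ at least $2(1-\eta)\kappa^2$ above them. For large $L$ these two gaps are at most $(1+\eta)\kappa^2$ and $2(1+\eta)\kappa^2$. The lower bounds also hold on long rings with any flux.*

By Theorem 1 and (F2), the density is $n\simeq2\kappa\sqrt\nu/\pi$ for small $g$ and $\nu$. The theorem thus reaches densities equal to a fixed multiple of $g$. It follows from a criterion that does not use the Bethe ansatz.

**Proposition.** *Given $A>0$, there are $\alpha_0$ and $C$ with the following property. Suppose that $0<h\le1$, that $a=\alpha h$ with $0<\alpha\le\alpha_0$, and that*

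$$p(\mu+a,h)\le\bar p:=Aa^{3/2}.\tag8$$

*Then for every $L$, and for $M=1,2$, we have $\hat{\mathcal K}\ge Mh(1-C\alpha^{1/7})$ in the sector $M$.*

The idea is to confine the unpaired spin to a window at small cost in energy, and then to compare that window with the vacuum. By (3) and (8),

$$\mathcal K_I\ge aN_I+h|M_I|-\bar p|I|.\tag9$$

We first bound the local density in an arbitrary state.

**Lemma 3.** *If (8) holds for some $h\ge0$ and $a$ is small, depending on $A$, then every interval $W$ satisfies*

$$aN_W\le\hat{\mathcal K}+\bar p|W|+Ca.$$

*Proof.* Let $R=\lfloor a/8\bar p\rfloor$, so that $R^{-2}\le Ca$. Let $y_j$ lie $3jR$ rungs to the right of $W$, for $j\ge1$. Define

$$u_j=\min(d_{y_j}/R,1),\quad\theta_j=\tfrac\pi2u_j^2,\quad \pi_j=\prod_{i<j}\cos^2\theta_i,\quad f_j=\sqrt{\pi_j}\,\sin\theta_j .$$

The ladder is finite, so $\sum f_j^2=1$ and $\sum\pi_j=\sum jf_j^2$.

A move changes at most one $\theta_j$. It does so by at most $C(u_j+1/R)/R$. For any $\delta>0$ we have $u_j^2\le\delta+\delta^{-1}\sin^2\theta_j$. Choosing $\delta$ small, depending on $A$, gives

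$$\Gamma\le CR^{-2}\sum_j\pi_j(u_j^2+R^{-2})\le Ca+\frac a2\sum_jjf_j^2 .$$

Do the same on the left. In branch $(j,k)$, two empty rungs enclose a segment of length at most $|W|+3R(j+k)$. It contains at least $N_W+j+k-2$ electrons, since each failed attempt supplies one.

Apply (4) and (9) to this segment. Each attempt contributes $a$. It costs at most $3R\bar p\le3a/8$ in pressure and $a/2$ in localization. Summing over branches proves the lemma. ∎

Next we locate the spin. For $v\in\{1,\dots,M\}$, let $\chi_v(x)=1$ if the imbalance $M_{\le x}$ on rungs up to $x$ is at least $v$, and let $\chi_v(x)=0$ otherwise. Thus $\chi_v$ is 0 to the left of the ladder and 1 to its right. Write $\bar\chi(W)$ for its mean over $W$, and set $w_0=\lceil h^{-1/2}\alpha^{-5/4}\rceil$.

**Lemma 4.** *Let $\psi$ be normalized and lie in sector $M$, with $\langle\hat{\mathcal K}\rangle\le3h$. There are an interval $W$ of $w_0$ rungs and a normalized $\psi'$, supported within the support of $\psi$, such that:*

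- *$\frac14\le\bar\chi(W)\le\frac34$ on the support of $\psi'$;*
- *the energy of $\psi'$ exceeds that of $\psi$ by at most $Ch\alpha^{3/2}$.*

*Proof.* Put

$$w_k=2^kw_0,\qquad\delta_k=2^{-k/4}/60,\qquad\tau_k=2\sum_{j\ge k}\delta_j<\tfrac14 .$$

We construct states, for decreasing $k$, on whose support $|\bar\chi(W_k)-\frac12|\le\tau_k$ for a fixed interval $W_k$ of length $w_k$. For large $k$ we may take $\psi$ itself, with $W_k$ centred on the ladder.

Given $W_{k+1}$, choose $O(1/\delta_k)$ subintervals $U_i$ of length $w_k$. Include its two halves, and space the offsets by at most $\delta_kw_k$. The mean over $W_{k+1}$ lies between the means over its halves, and consecutive $\bar\chi(U_i)$ differ by at most $\delta_k$. In every configuration of the support, therefore, some $U_i$ has $|\bar\chi(U_i)-\frac12|\le\tau_{k+1}+\delta_k$. Define

$$\phi_i=\big(\tau_k-|\bar\chi(U_i)-\tfrac12|\big)_+,\qquad f_i=\phi_i/|\phi| ,$$

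where $|\phi|=(\sum_i\phi_i^2)^{1/2}\ge\delta_k$. Branch $i$ has the required property with $W_k=U_i$.

A move changes $\chi_v$ on at most one rung, so it changes each $\phi_i$ by at most $1/w_k$. Let $N_k$ count the electrons in or adjacent to $W_{k+1}$. At most $2N_k$ moves matter, and so

$$\Gamma\le CN_k/\delta_k^3w_k^2 .$$

While the energy stays below $4h$, Lemma 3 gives $\langle N_k\rangle\le C(\alpha^{-1}+\sqrt a\,w_k)$. Keep the branch with the lowest normalized energy. The total increase is at most

$$C\sum_{k\ge0}2^{3k/4}\Big(\frac1{\alpha w_k^2}+\frac{\sqrt a}{w_k}\Big)\le Ch\alpha^{3/2}.$$

For small $\alpha$ this also keeps the energy below $4h$ at each step. ∎

*Proof of the Proposition.* Let $\mathcal E$ be the lowest value of $\hat{\mathcal K}$ in sector $M$. We may assume $\mathcal E\le2h$. Apply Lemma 4 for each $v\le M$, obtaining intervals $W_v$. The second application preserves the first conclusion, because supports only shrink.

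Choose $q$ rungs independently and uniformly in each $W_v$, and cut at all of them with range $r$, where

$$q=\lceil\ln(1/\alpha)\rceil,\qquad r=h^{-1/2}\alpha^{-1/12}.$$

The cost is at most $40q/r^2$. Keep only the branch in which all cuts succeed; the others have $\hat{\mathcal K}\ge0$.

By Lemma 3, the mean density within distance $r$ of $W_v$ is at most $Ch^{1/2}\alpha^{1/4}$. Except with probability $Cq\alpha^{1/6}$, therefore, no chosen rung is within $r$ of an electron. Except with probability $4(3/4)^q$, the sample from each $W_v$ contains both values of $\chi_v$.

Select the segments between consecutive chosen rungs that lie inside some $W_v$. Their total length is at most $2w_0$. Outside the two exceptional events, $M_{\le x}$ crosses each level $v-\frac12$ between the ends of a selected segment. Thus $\sum_I|M_I|\ge M$. Equations (2), (4) and (9), averaged over the sample, give

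$$\mathcal E+Ch\alpha^{3/2}+40qh\alpha^{1/6}\ge Mh\big[1-Cq\alpha^{1/6}-4(3/4)^q\big]-2\bar pw_0 .$$

Since $\bar pw_0\le Ch\alpha^{1/4}$, the claim follows. ∎

*Proof of Theorem 2.* Take $\beta=\eta/4$, $h=(1-\beta)\kappa^2$ and $a=\nu_0\kappa^2$. By (1) and Theorem 1, condition (8) holds with $A=C\beta^{-1/2}$, provided $\nu_0$ is small and then $g$ is small. Choose $\nu_0$ so that $C\alpha^{1/7}\le\eta/4$ in the Proposition. Every nonsinglet multiplet has a member with $M=1$ or $M=2$, which proves the lower bounds.

For the upper bounds, (9) gives $N/L\le A\sqrt a$ in the ground state. Choose an interval of $\ell\simeq\kappa^{-1}\nu_0^{-1/4}$ rungs whose $\ell$-neighbourhood holds $O(\nu_0^{1/4})$ electrons on average. Apply a cut of range $\ell$, with $d_y$ replaced by the distance from this interval. The normalized successful branch leaves the interval empty and has excess energy $O(\ell^{-2})$. Add one or two up-spin electrons inside it. Each costs at most $\kappa^2+O(\ell^{-2})$, and $\ell^{-2}\simeq\kappa^2\sqrt{\nu_0}$.

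A ring differs from an open ladder by two bonds. By (9), its states with $\hat{\mathcal K}\le2h$ have $\langle N\rangle/L\le2A\sqrt a$ for large $L$. One suitably placed cut of range $h^{-1/2}\alpha^{-1/6}$ then costs $O(h\alpha^{1/3})$ and fails with probability $O(\alpha^{1/3})$. Success leaves an open ladder of $L-1$ rungs, on which any flux can be gauged away. Its ground state energy is at least that of the ring. The open-ladder bounds therefore carry over, after reducing $\nu_0$. ∎

The exponential clustering proof of [14] uses the gap only for the states that the operators and their adjoints create from the ground state. It therefore applies to operators that change $M$. Spin, single-electron and triplet-pair correlations all decay exponentially in the region of Theorem 2.

### D. Anomalous flux quantization

Hayward and Poilblanc observed half-flux minima on small rings [1]. Seidel and Lee [15] derived them from the Luther–Emery field theory. Here they follow from the lattice Hamiltonian.

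**Theorem 3.** *In the region of Theorem 2, with flux $\Phi$ measured in units of $hc/e$,*

$$|E_0(\Phi+\tfrac12)-E_0(\Phi)|\le Ce^{-L/\xi},$$

*where $C$ and $\xi$ do not depend on $L$.*

*Proof.* Twist the boundary condition by phases $2\pi\Phi\pm\vartheta$ for the two spin directions, and twist the exchange terms accordingly. At $\vartheta=\pi$ this is flux $\Phi+\frac12$. The twist can be gauged away after a cut. By the ring argument above, all sectors with $M\ne0$ thus keep a gap $\Delta>0$ for every $\vartheta$.

For almost every $\vartheta$, $dE_0/d\vartheta$ is proportional to the ground state spin current $\langle j^z\rangle$. This is the same through every cross-section, so we evaluate it opposite the twist. Let $S^+$ be the spin raising operator of the half ring centred there, and define

$$F(t)=\langle[S^+(t),j^-]\rangle .$$

Then $F(0)$ is proportional to $\langle j^z\rangle$.

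By spin rotation symmetry, $[\mathcal K,S^+]$ is a bounded operator supported at the two ends of the half ring. The Lieb–Robinson bound [14] makes $F'(t)$ exponentially small in $L$ for $|t|\le L/C$. Also $|F|\le CL$, and $F$ contains only frequencies $|\omega|\ge\Delta$.

The average of $F$ with the Gaussian weight $e^{-t^2/L}$ is therefore both exponentially small and exponentially close to $F(0)$. Integrating over $\vartheta$ completes the proof. ∎

### E. Pair and density correlations

Keep $\mu$ as in Theorem 2 and put $\lambda=2\kappa\sqrt\nu/\pi$. For real, smooth $f$ of compact support, define

$$\Delta(f)=\sum_xf(\lambda x)\,\frac{\tilde c_{x2\downarrow}\tilde c_{x1\uparrow}-\tilde c_{x2\uparrow}\tilde c_{x1\downarrow}}{\sqrt2},\qquad\mathcal N(f)=\frac12\sum_xf(\lambda x)(n_{x1}+n_{x2}).$$

Expectations are taken in a ground state of definite $N$ and averaged along the ladder. The limits are taken in the order $L\to\infty$, $g\to0$, $\nu\to0$, along arbitrary subsequences.

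**Theorem 4.** *In this limit $\langle\mathcal N(f)\rangle\to\int f$, and*

$$\liminf\frac{2\lambda}\kappa\langle\Delta(f)^\dagger\Delta(f)\rangle\ge\iint f(u)\,G(u-v)\,f(v)\,du\,dv,$$

$${\rm Var}\,\mathcal N(f)\to\int f^2-\iint f(u)f(v)\Big[\frac{\sin\pi(u-v)}{\pi(u-v)}\Big]^2du\,dv .$$

We need the strong-attraction limit of Sec. II for wave functions as well as energies. Let $\Omega=\{0<R_1<\dots<R_k<m\}$. Let $D_\kappa\Phi$ be the state of $k$ singlet pairs with centre-of-mass wave function $\Phi$ on $\Omega$ and the bound internal wave function.

**Lemma 5.** *Fix $N$ and $m$. Let $\|\psi_\kappa\|\le1$, with $\langle H_{\rm GY}+\kappa^2N\rangle$ bounded as $\kappa\to\infty$. Components with $M\ne0$ vanish. For $N=2k$, along a subsequence,*

$$\|\psi_\kappa-D_\kappa\Phi\|\to0,\qquad\Phi\in H^1_0(\Omega),\qquad\liminf\langle H_{\rm GY}+\kappa^2N\rangle\ge\tfrac12\|\nabla\Phi\|^2 .$$

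*Moreover, $\kappa^{-1/2}\int f\psi_\downarrow\psi_\uparrow$ acts in the limit as the boson annihilation operator $b(f)$.*

*Proof.* The first claim is (F1). In this proof, energies refer to $H_{\rm GY}+\kappa^2N$.

*Larger clusters.* A group of $j\ge3$ particles with diameter at most $d$ has energy at least $1/Cd^2$ for large $\kappa$. If the group has $M\ne0$, this follows from (F1). Otherwise, confine its centre of mass to an interval of length $2d$, at a cost of at most $\pi^2/16d^2$. The group then fits in a box of length $4d$, where (F3) requires an energy of at least $5\pi^2/32d^2-o(1)$.

Use an IMS partition that declares each gap between consecutive particles either shorter than $2\delta$ or longer than $\delta$. Each branch splits into noninteracting groups of nonnegative energy. Single particles cost $\kappa^2$, so branches containing them vanish in the limit. If $\omega$ is a weak limit of the position distribution, then

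$$\omega(\text{three particles coincide})\le C\delta^2+C\,\omega(\text{some gap lies in }[\delta,2\delta]).$$

The right side tends to zero with $\delta$. The branch with $k$ separate pairs therefore carries all the norm as $\delta\to0$.

In that branch the centre-of-mass kinetic energy is bounded, and internal excitations cost $2\kappa^2$. Rellich's theorem gives $\psi_\kappa-D_\kappa\Phi\to0$ with $\Phi\in L^2(\Omega)$.

*The boundary condition.* Order the particles of each spin. The ground state $\Psi_\kappa$ is then positive, and by the preceding step it has a normalized limit $\Phi_0\ge0$. Test its eigenvalue equation against pair states with centres supported inside $\Omega$. By (F3), this gives $-\frac12\nabla^2\Phi_0=E_k\Phi_0$.

For $u$ compactly supported in $\Omega$ we have

$$\tfrac12\|\nabla u\|^2-E_k\|u\|^2=\tfrac12\int\Phi_0^2\,|\nabla(u/\Phi_0)|^2 .\tag{10}$$

Now $E_k$ is the lowest Dirichlet eigenvalue on $\Omega$. Letting $u$ approach its eigenfunction shows that $\Phi_0$ is that eigenfunction, a determinant of sines.

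Similarly, the energy of $\psi_\kappa$ above the ground state is $\int\Psi_\kappa^2|\nabla(\psi_\kappa/\Psi_\kappa)|^2$. Keep only the centre-of-mass derivatives, in the region where the pairs are separate. There $\Psi_\kappa\nabla_R\psi_\kappa-\psi_\kappa\nabla_R\Psi_\kappa$ converges weakly. Lower semicontinuity bounds the limiting excess energy below by the right side of (10) with $u=\Phi$.

Truncate $\Phi/\Phi_0$ and cut it off at distance $\delta$ from $\partial\Omega$. The cutoff costs $O(\delta)$, since $\Phi_0$ vanishes at least linearly there. Hence $\Phi\in H_0^1$, and (10) holds for it.

*The pair operator.* The squared contact amplitude of a function $\chi$ integrates to at most $C\|\chi\|\,\|\nabla\chi\|$. With the energy bound, this gives $\|\nabla\psi_\kappa\|\le C\kappa$. Apply the same inequality to $\psi_\kappa-D_\kappa\Phi'$, where $\Phi'$ is a smooth, compactly supported approximation to $\Phi$. The last claim reduces to the explicit state $D_\kappa\Phi'$, for which it is immediate. ∎

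*Proof of Theorem 4.* By Theorem 1 and (1), condition (8) holds with $h=0$, $a=\lambda^2$ and an absolute constant $A$.

We first bound moments. For $0\le f\le1$, apply Lemma 3 to $\mathcal N(f)\psi_0$, where $\psi_0$ is the ground state. The double commutator identity bounds its $\hat{\mathcal K}$-energy by $C\lambda^2$. Thus $\langle\mathcal N^3\rangle\le C+C\langle\mathcal N^2\rangle$, so third moments are uniformly bounded. First and second moments can therefore be approximated by bounded observables.

Fix an integer $m$ and a small $\zeta$. Cut $\psi_0$ at two rungs $m/\lambda$ apart, with range $\zeta/\lambda$, and average over their position. Let $\mathsf D$ be the unnormalized state on the enclosed segment $I$ when both cuts succeed. By (2), (4) and $N/L\le A\lambda$,

$${\rm tr}\,\mathsf D\ge1-C\zeta,\qquad{\rm tr}\,\mathsf D\,[\mathcal K_I-E_0(I)]\le40\lambda^2/\zeta^2 .\tag{11}$$

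A positive observable in $I$, out of range of the cuts, commutes with them. Its expectation is thus at least its trace against $\mathsf D$. For bounded observables the two differ by $O(\zeta)$.

Equation (9) bounds the particle number in $I$. Apply Lemma 2, and then Lemma 5 with rescaled binding momentum $\kappa/\lambda=\pi/2\sqrt\nu$. Both lemmas give norm compactness at bounded energy, so they apply to density matrices. In the first limit $\Delta(f)$ becomes $2^{-1/2}\int f\psi_\downarrow\psi_\uparrow$. In the second, $(2\lambda/\kappa)^{1/2}\Delta(f)$ becomes $b(f)$.

The limit of $\mathsf D$ is a state of impenetrable bosons in $[0,m]$. Equivalently, it is a state of free fermions with levels $\frac{\pi^2}2(j^2/m^2-1)$. By (11), its excess energy is at most $40/\zeta^2$, independently of $m$.

A particle or hole in level $j$ costs at least $\pi^2|j-m|/2m$. Separating the levels with $|j-m|\le\sqrt m$ shows that there are $O(\sqrt m)$ such excitations on average. Now average the position of $f$ over the box and let $m\to\infty$. The density of particles outside $|k|<\pi$, and of holes inside, tends to zero. Every limit state is therefore a multiple of the Fermi sea.

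The local kinetic energy is bounded, so this convergence holds locally in trace norm. Fatou's lemma gives the pair bound, and the moment bound gives the density statements. Finally let $\zeta\to0$. ∎

## IV. Luttinger parameter and phase diagram

Theorem 1 can be compared with the numerical work through the Luttinger liquid relation $e''(\rho)=\pi u_\rho/2K_\rho$. Galilean invariance of the limiting model gives $u_\rho K_\rho=\pi\rho$, and hence

$$K_\rho=\frac{\pi}{\sqrt{2(6\epsilon-4\gamma\epsilon'+\gamma^2\epsilon'')}},\qquad\gamma=-\frac{3(J-2t)}{8nt}.\tag{12}$$

This identification assumes Luttinger liquid theory, as in [1]. Theorems 1–4 do not. We normalize per rung, so that superconducting correlations dominate for $K_\rho>1$. As Sano pointed out [2], this is twice the parameter of [1].

According to (12), the contours of constant $K_\rho$ enter the point $J=2t$, $n=0$ as straight rays, with the following limiting values.

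| Regime, with $n$ and $J-2t$ small | $K_\rho$ |
|---|---|
| $2t-J\gg nt$ | $1/2$ |
| $\lvert J-2t\rvert\ll nt$ | $1+3(J-2t)/8\pi^2nt$ |
| $J-2t\gg nt$ | $2$ |

In the last regime the Luther–Emery description has been checked directly. Theorem 2 gives a triplet gap $2\kappa^2=9(J-2t)^2/32t$, with a relative error that vanishes as $J\to2t$ and $nt/(J-2t)\to0$. The single-electron gap is half as large. Theorem 4 gives the exponents $1/K_\rho=\frac12$, as a lower bound on pairing, and $K_\rho=2$ for the density. Pairing thus dominates in the scaling limit. Singlet excitations of energy $O(1/L)$ remain on a ring, by the twist argument of [16].

The results have three limitations.

- The constants $g_0$ and $\nu_0$ are not evaluated, and the hole-doped phase near $n=1$ is not covered.
- The gaps and the flux period hold at fixed $J$ and fixed positive density, but the power laws are established only in the ordered limit of Theorem 4.
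- Theorem 1 and the strict convexity in (F2) exclude density jumps comparable with $n$ in the scaling region, but not smaller ones.

Within these limits, the spin-gapped pair gas proposed in [1] and observed numerically in [4] exists in the infinite isotropic ladder, in a region of the $(J,\mu)$ plane with nonempty interior.

## References

1. C. A. Hayward and D. Poilblanc, cond-mat/9509123.
2. K. Sano, cond-mat/9601027.
3. M. Troyer, H. Tsunetsugu and T. M. Rice, cond-mat/9510150; S. Rommer, S. R. White and D. J. Scalapino, cond-mat/9912352.
4. S. Bollmann, A. Osterkorn, E. J. König and S. R. Manmana, arXiv:2211.13065.
5. M. Ogata, M. U. Luchini, S. Sorella and F. F. Assaad, Phys. Rev. Lett. **66**, 2388 (1991); M. Nakamura, A. Kitazawa and K. Nomura, cond-mat/9904381; A. Moreno, A. Muramatsu and S. R. Manmana, arXiv:1012.4028.
6. M. Gaudin, Phys. Lett. A **24**, 55 (1967); C. N. Yang, Phys. Rev. Lett. **19**, 1312 (1967).
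7. M. Takahashi, *Thermodynamics of One-Dimensional Solvable Models* (Cambridge, 1999); X.-W. Guan, M. T. Batchelor and C. Lee, Rev. Mod. Phys. **85**, 1633 (2013).
8. N. Oelkers, M. T. Batchelor, M. Bortz and X.-W. Guan, cond-mat/0511694.
9. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
10. A. Lenard, J. Math. Phys. **5**, 930 (1964); H. G. Vaidya and C. A. Tracy, Phys. Rev. Lett. **42**, 3 (1979).
11. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
12. P. B. Wiegmann, Phys. Rev. Lett. **60**, 821 (1988); P. A. Bares and G. Blatter, Phys. Rev. Lett. **64**, 2567 (1990).
13. P. Diaconis and L. Saloff-Coste, Ann. Probab. **21**, 2131 (1993). The use of local exclusion bounds such as (6) goes back to F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).
14. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
15. A. Seidel and D.-H. Lee, cond-mat/0402663.
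16. M. Yamanaka, M. Oshikawa and I. Affleck, Phys. Rev. Lett. **79**, 1110 (1997).
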